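\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Eu}{\mathsf E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$\Omega$-classes and DR cycles without localization]{$\Omega$-classes and double ramification cycles without localization}
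\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blot, Lewa\'nski and Shadrin that relates the $A$-classes to sums over leveled rooted trees decorated by $\lambda_g$ and $\Omega$-classes. In place of virtual localization we twist a line bundle to multidegree zero on curves of compact type. In place of a cancellation between leveled trees we use the associativity of grafting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of a system of tautological relations conjectured by Blot, Lewa\'nski, Rossi and Shadrin~\cite{BLRS} and proved by Blot, Lewa\'nski and Shadrin~\cite{BLS}. The relations concern a class $\bH^m_{g,n}$ on $\oM_{g,n+m}$, an alternating sum over leveled rooted trees whose vertices carry $\lambda_g$ times an $\Omega$-class. They say that the part of $\bH^m_{g,n}$ of degree greater than $2g-2+m$ is the $A$-class for $m=0,1$, and is zero for $m\geq2$. We prove this in the Chow ring, for all $g$, $n$ and $m$.

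The $A$-classes come from the comparison of the double ramification (DR) hierarchy with the Dubrovin--Zhang hierarchy~\cite{BGR,BS}. The same relations with $\psi$-classes at the vertices imply the equivalence of these hierarchies, and were established in~\cite{BLS-DRDZ,BSS}. The version with $\Omega$-classes has since led to new hierarchies~\cite{BLS-Obs}.

The proof in~\cite{BLS}, the only one known to us, has two steps. Virtual localization on a space of relative stable maps to an orbifold line, followed by a computation with disconnected rubber maps, gives an intermediate relation. A cancellation between several sums over leveled trees then gives the theorem. We keep the intermediate relation (Theorem~\ref{thm:star} below) and replace both steps.
\begin{enumerate}
\item On a curve of compact type, a line bundle of degree zero can be twisted to have degree zero on every component. A nonzero section then has no zeros. As a result, the Euler class of the derived push-forward is a polynomial in the equivariant parameter plus one simple pole, whose residue is the DR cycle. Comparing the classes before and after the twist gives the intermediate relation.
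\item The sum over levels is the unique solution of a one-line recursion. Grafting of trees is associative, and this lets us write the solution down.
\end{enumerate}
We rely on Chiodo's formula and two standard properties of $\Omega$-classes, on the description of the DR cycle over compact type by the Jacobian, and on the agreement of the two existing definitions of the $A$-class. These are stated where they are needed. No result of~\cite{BLS} is used, and stable maps appear only in the definitions.

Several of the ideas have precedents. Chern characters of line bundles twisted by components of the fibres were computed in closed form by Pagani, Ricolfi and van Zelm~\cite{PRZ}; Lemma~\ref{lem:twist} is a recursive form of a special case. Graph formulas for the effect of such twists on Brill--Noether classes are due to Abreu and Pagani~\cite{AP}. The view of the DR cycle as a degeneracy class is well known, see~\cite{PRZ} and, for spaces of roots, Chiodo and Holmes~\cite{CH}. Vanishing of Chern classes above the rank was used in a related setting by Clader and Janda~\cite{CJ}. Step~(2) is modelled on the Birkhoff factorization of Connes and Kreimer~\cite{CK}.

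\subsection{Organization of the paper}
Section~\ref{sec:Omega} describes the $\Omega$-classes over compact type, and Section~\ref{sec:relation} states the main theorem. Sections~\ref{sec:twist} and~\ref{sec:proof} carry out steps (1) and (2).

\subsection{Conventions and notation}
We work over $\mathbb C$, in Chow rings with rational coefficients, and write $(c)_d$ for the part of $c$ of degree $d$. The letter $\pi$ denotes a universal curve or the map forgetting the last point. The $a_i$ are positive integers and $a\coloneqq a_1+\dots+a_n$.

The class $\lambda_g$ vanishes on the complement of the compact type locus $\cM^{\ct}_{g,n}$. By excision, multiplication by $\lambda_g$ is therefore a well-defined map $\CH^*(\cM^{\ct}_{g,n})\to\CH^*(\oM_{g,n})$. It is compatible with gluing along a tree, since $\lambda_g$ pulls back to $\bigotimes_v\lambda_{g(v)}$.

\section{\texorpdfstring{$\Omega$}{Omega}-classes over compact type}\label{sec:Omega}

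\subsection{Definition and formula}
Let $r\geq 1$, and let $b_1,\dots,b_n$ be integers whose sum is divisible by $r$. The moduli space of $r$-th roots of $\cO(-\sum b_ip_i)$ carries a universal root $\mathcal L$ and has a map $\epsilon$ of degree $r^{2g-1}$ to $\oM_{g,n}$. Put
\[
\Omega^{[t]}_{g,n}(r,0;b_1,\dots,b_n)\coloneqq\epsilon_*\sum_{j\geq0}t^jc_j(-R\pi_*\mathcal L).
\]

\begin{definition}
For $n\geq1$, $m\geq 0$ and $2g-2+n+m>0$, let
\begin{equation}\label{eq:Pi}
\Pi^m_{g,n}(a_1,\dots,a_n)\coloneqq a^{1-g}\lambda_g\,\Omega^{[a]}_{g,n+m}(a,0;-a_1,\dots,-a_n,0,\dots,0).
\end{equation}
\end{definition}

To state Chiodo's formula, label the marked points by $N\sqcup\{0\}$ and let $\cM\coloneqq\cM^{\ct}_{g,N\sqcup\{0\}}$. A node cuts a curve of compact type in two. The half that does not contain $p_0$ is a \emph{tail}. Its \emph{type} $e=(h,I)$ records its genus $h$ and its markings $I\subseteq N$. Each type has a gluing map
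\[
\iota_e\colon\Delta_e=\cM'_e\times\cM_e\to\cM,\qquad
\cM'_e\coloneqq\cM^{\ct}_{g-h,(N\setminus I)\sqcup\{e,0\}},\qquad
\cM_e\coloneqq\cM^{\ct}_{h,I\sqcup\{0\}},
\]
which joins the point $e$ of the first curve to the point $0$ of the second. Let $\psi_e$ and $\bar\psi_e$ be the $\psi$-classes at these two points, in this order. The normal bundle of $\iota_e$ has class $\nu_e\coloneqq-\psi_e-\bar\psi_e$. Put
\[
\beta_{e,k}\coloneqq\iota_{e*}\frac{\bar\psi_e^k-(-\psi_e)^k}{\bar\psi_e+\psi_e}.
\]
Over $\cM$, Chiodo's formula (\cite[Theorem~1.1.1]{Chi}, see also \cite[Section~1.3]{JPPZ}) reads
\begin{equation}\label{eq:Chiodo}
\ch_k(R\pi_*\mathcal L)=\frac{\epsilon^*}{(k+1)!}\Big[B_{k+1}(0)\kappa_k-\sum_{i\in N\sqcup\{0\}}B_{k+1}\big(\tfrac{b_i}r\big)\psi_i^k+\sum_eB_{k+1}\big(\tfrac{b_e}r\big)\beta_{e,k}\Big].
\end{equation}
Here the $B_k$ are the Bernoulli polynomials, and $0\leq b_e<r$ is the residue of $-\sum_{i\in I}b_i$ modulo $r$.

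\subsection{Arbitrary weights}
A \emph{datum} $\tau=(g,N,F,x)$ on $\cM$ consists of a subset $F\subseteq N$ of \emph{frozen} points and of weights $x\in\QQ^N$. Write $x_N\coloneqq\sum_{i\in N}x_i$ and $x_e\coloneqq\sum_{i\in I}x_i$. A datum restricts to a datum $\tau_e$ on $\cM_e$. It also gives a datum $\tau'_e$ on $\cM'_e$, in which \emph{the new point $e$ is frozen} and has weight $x_e$. With $\mathbf 1_F$ the indicator function of $F$, define
\begin{multline*}
W(\tau)\coloneqq\sum_{k\geq0}\frac1{(k+1)!}\Big[B_{k+1}(0)\kappa_k-B_{k+1}(x_N)\psi_0^k\\
-\sum_{i\in N}B_{k+1}(\mathbf 1_F(i)-x_i)\psi_i^k+\sum_eB_{k+1}(x_e)\beta_{e,k}\Big].
\end{multline*}
Its part of degree zero is $1-g-|F|$.

For a class $K$ with $(K)_0\in\ZZ$, define a Laurent polynomial in $u$ by
\[
\Eu_u(K)\coloneqq u^{-(K)_0}\exp\Big(\sum_{k\geq1}(-1)^k(k-1)!\,(K)_k\,u^{-k}\Big).
\]
This operation turns sums into products and satisfies $\Eu_u(\ee^zK)=\Eu_{u+z}(K)$ for $z$ of degree one. For a vector bundle $V$, it sends $-\ch V$ to the polynomial $\sum_jc_j(V)u^{\operatorname{rk}V-j}$. Set
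\[
w(\tau)\coloneqq\Eu_u(W(\tau)).
\]

For $m\geq1$ we attach to $a_1,\dots,a_n$ the \emph{standard datum} on $\cM^{\ct}_{g,n+m}$. The point $n+1$ plays the role of $0$. The points $i\leq n$ are not frozen and have weights $a_i/a$. The remaining $m-1$ points are frozen and have weight zero.

\subsection{Properties}

\begin{lemma}\label{lem:properties}\leavevmode
\begin{enumerate}
\item[(i)] For $e=(h,I)$ with $I\neq\emptyset$, we have $\iota_e^*w(\tau)=w(\tau'_e)\,w(\tau_e)$.
\item[(ii)] Freezing a point $i\in N\setminus F$ multiplies $w(\tau)$ by $u-x_i\psi_i$.
\item[(iii)] For the standard datum,
$a^{2g-2+m}\lambda_gw(\tau)=\sum_d(au)^{2g-2+m-d}\,(\Pi^m_{g,n})_d$.
\item[(iv)] If $2g-2+n>0$, then $\pi_*\Pi^1_{g,n}=a\,\Pi^0_{g,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $B_{k+1}(1-y)=(-1)^{k+1}B_{k+1}(y)$, the self-intersection formula gives
\[
B_{k+1}(x_e)\,\iota_e^*\beta_{e,k}=-B_{k+1}(x_e)\bar\psi_e^k-B_{k+1}(1-x_e)\psi_e^k .
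\]
These are the terms of the two new points. The other terms of $W(\tau)$ distribute over the two factors, so $\iota_e^*W(\tau)=W(\tau'_e)+W(\tau_e)$.

(ii) Since $B_{k+1}(y+1)-B_{k+1}(y)=(k+1)y^k$, freezing $i$ adds $-\ee^{-x_i\psi_i}$ to $W(\tau)$.

(iii) Here $0\leq x_e\leq x_N=1$, and $B_{k+1}(1)=B_{k+1}(0)$ for $k\geq1$. So~\eqref{eq:Chiodo} says that the root in~\eqref{eq:Pi} has $\ch(R\pi_*\mathcal L)=\epsilon^*W(\tau)$ in positive degrees. Writing $w(\tau)=\sum_jw_ju^{g-2+m-j}$ and using $\deg\epsilon=a^{2g-1}$, we get $(\Pi^m_{g,n})_{g+j}=a^{g+j}\lambda_gw_j$.

(iv) We use two standard properties of $\Omega$-classes~\cite[Theorem~4.1]{GLN}. Replacing $-a_i$ by $a-a_i$ in~\eqref{eq:Pi} multiplies the class by $1-a_i\psi_i$. When all $b_i$ lie in $[0,r]$, appending the entry $0$ amounts to applying $\pi^*$. Hence
\begin{equation}\label{eq:pullback}
\Pi^1_{g,n}\prod_{i=1}^n(1-a_i\psi_i)=\pi^*\Big(\Pi^0_{g,n}\prod_{i=1}^n(1-a_i\psi_i)\Big).
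\end{equation}
Now apply the string equation $\pi_*\prod_i(1-a_i\psi_i)^{-1}=a\prod_i(1-a_i\psi_i)^{-1}$.
\end{proof}

\begin{remark}
In \cite[Definition~3.1]{BLS} the class $\Pi^m$ is given both by~\eqref{eq:Pi} and as a pull-back of $\Pi^0$. The proof there uses~\eqref{eq:Pi}, and the pull-back has to be read in the sense of~\eqref{eq:pullback}.
\end{remark}

\section{The \texorpdfstring{$A=\bH$}{A=H} relation}\label{sec:relation}

\subsection{Notation for trees}
Let $\SRT_{g,n,m}$ be the set of stable rooted trees of genus $g$ with \emph{regular} legs $1,\dots,n$ and \emph{frozen} legs $n+1,\dots,n+m$, the latter all at the root. The weight $a(e)$ of an edge is the sum of the $a_i$ over the regular legs that $e$ separates from the root. Every tree will be counted with the factor
\[
a(T)\coloneqq\prod_{e\in E(T)}a(e),
\]
so we discard the trees with an edge of weight zero. The remaining ones have no automorphisms. The gluing map of $T$ is denoted by $b_T$.

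\subsubsection{Families}
A \emph{family} $X$ with $m$ frozen legs is a collection of classes
\[
X_{g,n}(a_1,\dots,a_n)\in\CH^*(\oM_{g,n+m}),\qquad n\geq1,\quad 2g-2+n+m>0,
\]
equivariant under permutations of the regular legs. To evaluate a family at a vertex $v$, treat the edges leading away from the root as regular legs of weights $a(e)$, and the edge leading to the root as a frozen leg. The result is written $X(v)$. In particular, $\Pi(v)$ means $\Pi^m(v)$ at the root and $\Pi^1(v)$ elsewhere. We need two more families with one frozen leg:
\[
R_{g,n}\coloneqq\lambda_g\DR_g(a_1,\dots,a_n,-a),\qquad
\bD_{g,n}\coloneqq-\frac{R_{g,n}}{1+a\psi_{n+1}}.
\]
A family is \emph{low} if each $X_{g,n}$ lives in degrees at most $2g-2+m$, and \emph{high} if each lives in degrees greater than $2g-2+m$. We write $X_{\mathrm{low}}$ for the low part of $X$.

\subsubsection{Levels and degrees}
A \emph{level function} is a surjection $\ell\colon V(T)\to\{0,\dots,\ell(T)\}$ that increases strictly along every path leaving the root. A \emph{degree function} is a map $d\colon V(T)\to\ZZ_{\geq0}$. The triple $(T,\ell,d)$ is \emph{admissible} if
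\begin{equation}\label{eq:admissible}
\sum_{\ell(v)\leq i}(d(v)+1)-1\;\leq\;2\sum_{\ell(v)\leq i}g(v)-2+m\qquad\text{for all }0\leq i<\ell(T).
\end{equation}

\subsection{The vanishing relations}

\begin{definition}
Summing over the admissible triples with $T\in\SRT_{g,n,m}$, put
\[
\bH^m_{g,n}\coloneqq\sum_{(T,\ell,d)}(-1)^{\ell(T)}a(T)\,b_{T*}\bigotimes_{v\in V(T)}(\Pi(v))_{d(v)}.
\]
This is the class denoted by a doubled Hebrew letter in~\cite{BLS}.
\end{definition}

Let $\chi(v)\coloneqq2g(v)-2+\operatorname{val}(v)$, where the valence includes legs. Let $D\chi(v)$ be the sum of $\chi$ over $v$ and all its descendants.

\begin{definition}
The $A$-classes are
\begin{equation}\label{eq:A}
A^1_{g,n}\coloneqq\sum_{T\in\SRT_{g,n,1}}a(T)\,b_{T*}\bigotimes_{v\in V(T)}\frac{\chi(v)}{D\chi(v)}R(v),
\qquad A^0_{g,n}\coloneqq\frac1a\pi_*A^1_{g,n}.
\end{equation}
We set $A^m\coloneqq0$ for $m\geq2$. All the families $A^m$ are high.
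\end{definition}

\begin{remark}
Formula~\eqref{eq:A} is the original definition~\cite{BGR,BS}. In~\cite{BLS} the class $A^1_{g,n}$ is written as the push-forward of $\lambda_g(1-\tilde\psi_0)^{-1}$ times the virtual class of rubber maps with profiles $(a_1,\dots,a_n)$ over $0$ and $(a)$ over $\infty$. Here $\tilde\psi_0$ is pulled back from the Losev--Manin space. The two definitions agree by \cite[Section~2]{BLS-DRDZ}, where the argument is as follows. By \cite[Eq.~(2)]{BSSZ}, the class $\tilde\psi_0^k$ is a sum over chains of $k+1$ lines. A chain with $\chi_0,\dots,\chi_k$ branch points, starting from $0$, has coefficient $\prod_j\chi_j/(\chi_0+\dots+\chi_j)$. By \cite[Lemma~2.3]{BSSZ} and the factor $\lambda_g$, only trees with one stable vertex over each line contribute. Summing the coefficient over the orderings of $V(T)$ in which descendants come first gives $\prod_v\chi(v)/D\chi(v)$, by induction on forests.
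\end{remark}

\begin{theorem}[Main theorem, {\cite[Theorem~3.4]{BLS}}]\label{thm:main}
Whenever $2g-2+n+m>0$, we have
\[
\deg\big(\bH^m_{g,n}-A^m_{g,n}\big)\leq2g-2+m.
\]
\end{theorem}

We work with the degree in the Chow ring. It coincides with the degree in $a_1,\dots,a_n$, because the part of Chow degree $d$ of each class is a homogeneous polynomial of degree $d$. This known fact is not used in the proof, and is recovered in Remark~\ref{rem:polynomial}. For $n=0$ there are no variables and the bound is trivial, so we keep $n\geq1$.

\section{Twisting to multidegree zero}\label{sec:twist}

\subsection{A relation between \texorpdfstring{$\Omega$}{Omega}-classes and DR cycles}
A \emph{star} is a rooted tree in which every non-root vertex, called a leaf, is adjacent to the root. The tree with one vertex is a star. Given families $X$ with $m$ frozen legs and $Y$ with one frozen leg, define their \emph{grafting} by
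\[
(X\circ Y)_{g,n}\coloneqq\sum_{\text{stars }T\in\SRT_{g,n,m}}a(T)\,b_{T*}\Big(X(\mathrm{root})\otimes\bigotimes_{\text{leaves }v}Y(v)\Big).
\]

\begin{theorem}\label{thm:star}
For $m\geq1$, the family $\Upsilon^m\coloneqq\Pi^m\circ\bD+\delta_{m,1}\bD$ is low.
\end{theorem}

This is the relation obtained by localization in \cite[Theorem~4.1]{BLS}. We prove it by a computation on $\cM=\cM^{\ct}_{g,N\sqcup\{0\}}$.

\subsection{The twisted line bundle}
From now on we consider only types $e=(h,I)$ with $I\neq\emptyset$; the others have $x_e=0$. Write $(h',I')\leq(h,I)$ if $h'\leq h$ and $I'\subseteq I$. The types smaller than $e$ are exactly the types of $\cM_e$. Two tails of one curve are disjoint or nested, and by stability they have different types. Hence the $\Delta_e$ are smooth divisors in $\cM$ that meet transversally.

Let $C_e$ be the divisor in the universal curve swept out by the tails of type $e$. For a datum $\tau$ with integer weights, put
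\begin{equation}\label{eq:M}
M(\tau)\coloneqq\sum_{i\in N}x_ip_i-x_Np_0-\sum_{i\in F}p_i+\sum_ex_eC_e,
\end{equation}
\[
K(\tau)\coloneqq\ch R\pi_*\cO(M(\tau)),\qquad f(\tau)\coloneqq\Eu_u(K(\tau)).
\]
By Grothendieck--Riemann--Roch, $K(\tau)$ is a polynomial in $x$, with $(K(\tau))_0=1-g-|F|$. This defines $K(\tau)$ and $f(\tau)$ for rational weights as well.

At a node of type $e$, the divisor $C_e$ has degree $-1$ on the adjacent component inside the tail and degree $1$ on the adjacent component outside it. It has degree zero on all other components. So for $F=\emptyset$ the bundle $\cO(M(\tau))$ has degree zero on every component of every fibre, and defines a section of the universal Jacobian over $\cM$. The pull-back of the class of the zero section along it is $\DR_g(x,-x_N)$~\cite{MW}. This class is a homogeneous polynomial of degree $2g$ in $x$~\cite{Hain,GZ}, so it too is defined for rational weights.

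We write $\equiv$ for equality modulo polynomials in $u$.

\begin{lemma}\label{lem:pole}
If $F\neq\emptyset$, then $f(\tau)\equiv0$. If $F=\emptyset$, then
\[
f(\tau)\equiv\frac{\DR_g(x,-x_N)}{u+x_N\psi_0}.
\]
\end{lemma}

\begin{proof}
By polynomiality we may take integer weights. If a section of a line bundle of multidegree zero vanishes at a point, then it vanishes on that component, and hence on the whole connected curve. So for $F\neq\emptyset$ the bundle $\cO(M(\tau))$ has no sections on any fibre. Then $-K(\tau)$ is the Chern character of a vector bundle, and $f(\tau)$ is a polynomial.

Let $F=\emptyset$. For the same reason, $V\coloneqq R^1\pi_*\cO(M(\tau)-p_0)$ is a vector bundle of rank $g$. The line bundle $U\coloneqq p_0^*\cO(M(\tau))$ has class $x_N\psi_0$, and $R\pi_*\cO(M(\tau))$ is the complex $U\to V$ given by the connecting map. Division with remainder gives
\[
f(\tau)=\frac{\sum_jc_j(V)u^{g-j}}{u+x_N\psi_0}\equiv\frac{c_g(V\otimes U^{-1})}{u+x_N\psi_0}.
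\]
The bundle $V\otimes U^{-1}$ is pulled back from the universal Jacobian, where the same construction applies to the universal line bundle. After any base change, the map $U\to V$ vanishes exactly when the line bundle has, locally on the base, a section that is nonzero along $p_0$. Such a section is a trivialization. So the zero scheme of $U\to V$ on the Jacobian is the zero section. It has codimension $g$, and therefore its class is $c_g(V\otimes U^{-1})$.
\end{proof}

\subsection{The twisting formula}
In what follows, division by $\nu_e$ is performed on power series in a formal variable, which is then set equal to $\nu_e$.

\begin{lemma}\label{lem:twist}
We have
$\displaystyle K(\tau)=W(\tau)+\sum_e\iota_{e*}\Big(\frac{\exp(x_e\nu_e)-1}{\nu_e}\,K(\tau_e)\Big)$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $x$, so let the weights be positive integers. Start from the divisor~\eqref{eq:M} without its last sum. By~\eqref{eq:Chiodo} with $r=1$, the Chern character of its derived push-forward is $W(\tau)$ with each $B_{k+1}(x_e)\beta_{e,k}$ replaced by $B_{k+1}(0)\beta_{e,k}$.

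Now add the terms $x_eC_e$ one at a time, smaller types before larger ones. Let $L$ be the divisor reached just before the turn of $e$, and abbreviate $\nu_e,\psi_e,\bar\psi_e$ to $\nu,\psi,\bar\psi$. The sheaf $\cO(L+x_eC_e)/\cO(L)$ has a filtration with quotients $\cO(L+jC_e)|_{C_e}$ for $1\leq j\leq x_e$.

The divisor $C_e$ is the universal curve of $\cM_e$, pulled back to $\Delta_e$. Let $q$ be its section given by the node; it is cut out by $\pi^*\Delta_e-C_e$. Each $C_{e'}$ added so far either has $e'<e$ or is disjoint from $C_e$. Hence
\[
\cO(L+jC_e)|_{C_e}=\cO\big(M(\tau_e)+(x_e-j)q\big)\otimes\pi^*\cO(j\Delta_e).
\]
The restriction of $M(\tau_e)+tq$ to $q$ has class $(x_e-t)\bar\psi$. Removing the copies of $q$ one by one, we see that the derived push-forward of the $j$-th quotient to $\Delta_e$ has Chern character $\ee^{j\nu}\big(K(\tau_e)+\sum_{s=j}^{x_e-1}\ee^{s\bar\psi}\big)$. By Grothendieck--Riemann--Roch for $\iota_e$, this step adds the push-forward under $\iota_e$ of
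\[
\frac{1-\ee^{-\nu}}{\nu}\sum_{j=1}^{x_e}\ee^{j\nu}\Big(K(\tau_e)+\sum_{s=j}^{x_e-1}\ee^{s\bar\psi}\Big)
=\frac{\ee^{x_e\nu}-1}{\nu}K(\tau_e)+\sum_{s=0}^{x_e-1}\frac{\ee^{s\bar\psi}-\ee^{-s\psi}}{\bar\psi+\psi}.
\]
Since $(k+1)\sum_{s=0}^{x_e-1}s^k=B_{k+1}(x_e)-B_{k+1}(0)$, the last sum restores the coefficient of $\beta_{e,k}$ in $W(\tau)$.
\end{proof}

A \emph{star of $\tau$} is a set $T$ of types, possibly empty, that is realized by pairwise disjoint tails of one curve. These tails may contain points of $F$. The gluing map $b_T$ identifies $\bigcap_{e\in T}\Delta_e$ with a product $\cM'_T\times\prod_{e\in T}\cM_e$. The root factor $\cM'_T$ carries a datum $\tau'_T$, in which each new point $e\in T$ is frozen and has weight $x_e$. Write $f_e(u)\coloneqq f(\tau_e)$ and
\[
\partial f_e\coloneqq\frac{f_e(u+x_e\nu_e)-f_e(u)}{\nu_e}.
\]

\begin{lemma}\label{lem:stars}
Summing over the stars of $\tau$, we have
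$\displaystyle f(\tau)=\sum_Tb_{T*}\Big(w(\tau'_T)\prod_{e\in T}\partial f_e\Big)$.
\end{lemma}

\begin{proof}
Since $\iota_{e*}\alpha\cdot\iota_{e*}\alpha'=\iota_{e*}(\nu_e\alpha\alpha')$, the rule $c+z\alpha(z)\mapsto c+\iota_{e*}\alpha(\nu_e)$ is a ring homomorphism $\QQ\oplus z\,\CH^*(\Delta_e)[[z]]\to\CH^*(\cM)$. It preserves degrees, so it commutes with $\Eu_u$. Moreover, $\Eu_u\big((\ee^{x_ez}-1)K(\tau_e)\big)=f_e(u+x_ez)/f_e(u)$. Thus Lemma~\ref{lem:twist} gives
\begin{equation}\label{eq:product}
f(\tau)=w(\tau)\prod_e(1+y_e),\qquad y_e\coloneqq\iota_{e*}\frac{\partial f_e}{f_e}.
\end{equation}
Expand the product. A monomial in the $y_e$ vanishes unless all its types occur on one curve, and in that case its maximal types form a star $T$. Collecting the terms by $T$, we get
\[
f(\tau)=\sum_Tb_{T*}\bigg(\prod_{e\in T}\frac{\partial f_e}{f_e}\cdot b_T^*\Big(w(\tau)\prod_{e\in T}\prod_{e'<e}(1+y_{e'})\Big)\bigg).
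\]
By Lemma~\ref{lem:properties}(i), $b_T^*w(\tau)=w(\tau'_T)\prod_{e\in T}w(\tau_e)$. By transversality, $y_{e'}$ pulls back to the class of the same name on $\cM_e$. So, by~\eqref{eq:product} for each $\tau_e$, the pull-back in the last display equals $w(\tau'_T)\prod_{e\in T}f_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

\subsubsection{Only the poles matter}
For $e=(h,I)$, put $\rho_e\coloneqq0$ if $I$ meets $F$, and otherwise
\[
\rho_e\coloneqq-\frac{x_e\DR_h(x|_I,-x_e)}{(u+x_e\bar\psi_e)(u-x_e\psi_e)}.
\]
As $u+x_e\nu_e+x_e\bar\psi_e=u-x_e\psi_e$, Lemma~\ref{lem:pole} gives $\partial f_e=\rho_e+P_e$ with $P_e\in\CH^*(\cM_e)[u,\psi_e]$. We claim that the $P_e$ can be dropped from Lemma~\ref{lem:stars}, in the sense that
\begin{equation}\label{eq:claim}
f(\tau)\equiv\phi(\tau)\coloneqq\sum_Tb_{T*}\Big(w(\tau'_T)\prod_{e\in T}\rho_e\Big).
\end{equation}

Substitute $\partial f_e=\rho_e+P_e$ in Lemma~\ref{lem:stars}, and collect the terms by the set $S\subseteq T$ on which $P_e$ is chosen. The stars $T\supseteq S$ of $\tau$ correspond to the stars of $\tau'_S$ whose tails avoid the points $e\in S$. The other stars of $\tau'_S$ contribute zero to $\phi(\tau'_S)$, because those points are frozen. Therefore
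\[
f(\tau)=\phi(\tau)+\sum_{S\neq\emptyset}b_{S*}\Big(\phi(\tau'_S)\prod_{e\in S}P_e\Big).
\]
For $S\neq\emptyset$, induction on $\dim\cM$ gives $\phi(\tau'_S)\equiv f(\tau'_S)$. The datum $\tau'_S$ has a frozen point, so $f(\tau'_S)\equiv0$ by Lemma~\ref{lem:pole}. This proves~\eqref{eq:claim}.

\subsubsection{Specialization}
Let $\tau$ be the standard datum. Only stars with all frozen legs at the root contribute to $\phi(\tau)$. By Lemma~\ref{lem:properties}(ii), the denominators $u-x_e\psi_e$ unfreeze the points $e\in T$. This turns $\tau'_T$ into the standard datum of the root, whose weights $a_i$ and $a(e)$ again add up to $a$. By homogeneity of the DR cycle, what is left of $\rho_e$ at a leaf $v$ of genus $h$ satisfies
\[
-a^{2h}\lambda_h\,\frac{x_e\DR_h(x|_I,-x_e)}{u+x_e\bar\psi_e}=a(e)\sum_d(au)^{2h-1-d}(\bD(v))_d .
\]
Together with Lemma~\ref{lem:properties}(iii) at the root, this gives
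\[
a^{2g-2+m}\lambda_g\,\phi(\tau)=\sum_d(au)^{2g-2+m-d}\big((\Pi^m\circ\bD)_{g,n}\big)_d .
\]
On the other hand, $x_N=1$ and $|F|=m-1$, so Lemma~\ref{lem:pole} gives
\[
a^{2g-2+m}\lambda_g\,f(\tau)\equiv-\delta_{m,1}\sum_d(au)^{2g-1-d}(\bD_{g,n})_d .
\]
By~\eqref{eq:claim}, the coefficients of the negative powers of $u$ in these two expressions agree. That is, $(\Upsilon^m_{g,n})_d=0$ for $d>2g-2+m$. \qed

\begin{remark}\label{rem:polynomial}
Lemma~\ref{lem:stars} also yields the polynomiality of $\Pi^m$. The class $c_j(V)$ from the proof of Lemma~\ref{lem:pole} has degree at most $2j$ in $x$ by Grothendieck--Riemann--Roch, and it vanishes for $j>g$. For any $F$, the class $f(\tau)$ is obtained from $\sum_jc_j(V)u^{g-j}$ by multiplying and dividing by factors $u+z$, with $z$ a divisor class linear in $x$. So its part of Chow degree $j$ has degree at most $g+j$ in $x$. By Lemma~\ref{lem:stars} and induction, the same holds for $w(\tau)$. Hence, for $m\geq1$, the class $(\Pi^m_{g,n})_{g+j}=a^{g+j}\lambda_gw_j$ is a homogeneous polynomial of degree $g+j$ in the $a_i$. The case $m=0$ follows from~\eqref{eq:pullback} and the injectivity of $\pi^*$. The same property holds for $\bH^m$ and $A^1$ by their definitions, and for $A^0$ because it is the high part of $\bH^0$.
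\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We record three properties of grafting, express $\bH^m$ and $A^1$ through it, and deduce Theorem~\ref{thm:main}.

\subsection{Grafting and levels}
The following properties are immediate from the definition.
\begin{enumerate}
\item[(G1)] $X\circ Y$ is linear in $X$, and $X\circ0=X$. The class $(X\circ Y-X)_{g,n}$ involves only those $X_{g',n'}$ with $2g'+n'<2g+n$, since the leaves are stable.
\item[(G2)] $(X\circ Y)\circ Z=X\circ(Z+Y\circ Z)$. Indeed, both sides are the sum over the trees with $X$ at the root, $Y$ at some children of the root, and $Z$ at all other vertices, where the $Z$-vertices have no children.
\item[(G3)] If $X$ and $Y$ are low, then so is $X\circ Y$. Indeed, a leaf of genus $h$ together with its edge contributes at most $2h$ to the degree.
\end{enumerate}

\begin{lemma}\label{lem:levels}
Let $m\geq0$. If $X$ is low, $Z$ is high and $X\circ\Pi^1+Z=\Pi^m$, then $\bH^m=X+Z$.
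\end{lemma}

\begin{proof}
Take an admissible triple with $\ell(T)\geq1$. The vertices on its top level have no children. Remove them and regard their edges as regular legs. Conditions~\eqref{eq:admissible} for $i<\ell(T)-1$ say that the remaining triple is admissible. The condition for $i=\ell(T)-1$ says that it contributes to the low part of $\bH^m$. Conversely, any nonempty set of leaves grafted onto such a triple can be declared a new top level. Hence
\[
\bH^m=\Pi^m-\big(\bH^m_{\mathrm{low}}\circ\Pi^1-\bH^m_{\mathrm{low}}\big).
\]
By (G1) this recursion has only one solution, and by assumption $X+Z$ solves it.
\end{proof}

\subsection{The \texorpdfstring{$A$}{A}-class as an inverse}
The next identity, with the roles of $A^1$ and $\bD$ exchanged, appears in the proof of \cite[Theorem~5.1]{BLS}, where it is derived on the Losev--Manin space.

\begin{lemma}\label{lem:inverse}
We have $A^1+\bD\circ A^1=0$.
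\end{lemma}

\begin{proof}
For a family $X$ with one frozen leg, put $(\chi X)_{g,n}\coloneqq(2g-1+n)X_{g,n}$. Let $X\triangleleft Y$ be the part of $X\circ Y$ coming from stars with exactly one leaf. We need the compact type case of \cite[Theorem~4]{BSSZ}:
\begin{equation}\label{eq:psiDR}
a\psi_{n+1}\,\chi R=R\triangleleft\chi R .
\end{equation}
To check it directly, take the divisor $M$ of~\eqref{eq:M} with $x_i=a_i$, $F=\emptyset$ and $p_0=p_{n+1}$. Then
\[
\pi_*\big(c_1(\omega_{\log})\,M\big)=\sum_{e=(h,I)}(2h-1+|I|)\,a(e)\,[\Delta_e].
\]
The DR cycle is supported on the locus over which $\cO(M)\cong\pi^*p_0^*\cO(M)$, and there the left side restricts to $(2g-1+n)a\psi_{n+1}$. Over $\Delta_e$ the Jacobian is a product, so the DR cycle restricts to a product of two DR cycles. Multiplying by $R_{g,n}$ thus gives~\eqref{eq:psiDR}.

For every tree in $\SRT_{g,n,1}$ we have $\sum_v\chi(v)=2g-1+n$. So separating the root in~\eqref{eq:A} gives $\chi A^1=(\chi R)\circ A^1$. Likewise, in $\chi(\bD\circ A^1)$ the operator $\chi$ acts either on the root or on one leaf, where it produces $(\chi R)\circ A^1$. Therefore
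\[
\chi\big(A^1+\bD\circ A^1\big)=\big(\chi R+\chi\bD+\bD\triangleleft\chi R\big)\circ A^1
=\frac{a\psi_{n+1}\,\chi R-R\triangleleft\chi R}{1+a\psi_{n+1}}\circ A^1=0 .
\]
Since $2g-1+n>0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:levels}, it is enough to find a low family $X^m$ such that
\begin{equation}\label{eq:goal}
X^m\circ\Pi^1=\Pi^m-A^m .
\end{equation}

Let $m\geq1$. By (G2) and Lemma~\ref{lem:inverse},
\[
\Upsilon^m\circ A^1=\Pi^m\circ(A^1+\bD\circ A^1)+\delta_{m,1}\,\bD\circ A^1=\Pi^m-A^m .
\]
In particular, $\Pi^1=A^1+\Upsilon^1\circ A^1$. By (G1), the equation $X^m\circ\Upsilon^1=\Upsilon^m$ determines a family $X^m$ recursively. This family is low by Theorem~\ref{thm:star}, (G3) and induction on $2g+n$. Using (G2) once more,
\[
X^m\circ\Pi^1=(X^m\circ\Upsilon^1)\circ A^1=\Upsilon^m\circ A^1=\Pi^m-A^m ,
\]
which is~\eqref{eq:goal}.

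For $m=0$, put $X^0\coloneqq a^{-1}\pi_*X^1$. This family is low. Forgetting the frozen leg destabilizes the root of a star only if the root has genus zero and valence three. Such roots do not contribute to $X^1\circ\Pi^1$, since $X^1_{0,2}$ has degree at most $-1$ and so vanishes. Hence $a^{-1}\pi_*(X^1\circ\Pi^1)=X^0\circ\Pi^1$. By Lemma~\ref{lem:properties}(iv), applying $a^{-1}\pi_*$ to~\eqref{eq:goal} for $m=1$ now gives~\eqref{eq:goal} for $m=0$. \qed

\end{document}
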